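# Exact quenched tails for random walk in heavy-tailed random scenery

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deuschel and Fukushima determined the quenched upper tail of a transient random walk in heavy-tailed scenery up to a factor $t^{o(1)}$. Under the same hypothesis we prove an asymptotic equivalence, uniformly on a larger range, for both the free and the pinned walk. For regularly varying tails, an integral test decides how far this equivalence holds almost surely, and at the critical scale the limit is a Poisson functional. We also answer their question on the exponent of lower deviations in every dimension, with the exact constant for $d\ge3$ and regularly varying tails. Exact heat kernel asymptotics for the layered conductance model follow.

## 1. Results

Let $S$ be the continuous-time simple random walk on $\mathbb Z^d$ that jumps to each neighbour at rate one. Write $P_v$ for its law started at $v$, and $p_t(y)=P_0(S_t=y)$. Let $(z(y))_{y\in\mathbb Z^d}$ be i.i.d. with values in $[0,\infty)$ under $\mathbb P$. Put $z=z(0)$, $F(r)=\mathbb P(z>r)$ and
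$$A(t)=\int_0^t z(S_u)\,du .$$
"Almost surely" (a.s.) refers to $\mathbb P$. For $\alpha>0$ we use two hypotheses, of which the second implies the first.

- **(T)** $F(r)=r^{-\alpha+o(1)}$ as $r\to\infty$.
- **(RV)** $F$ is regularly varying with index $-\alpha$.

### 1.1 Previous results

Assume (T), $d\ge3$ and $1\vee\frac1\alpha<\rho<\frac d{2\alpha}$. Deuschel and Fukushima [8, Theorem 1.1] proved that a.s.
$$P_0(A(t)\ge t^\rho)=t^{1-\alpha\rho+o(1)},\qquad P_0(A(t)\ge t^\rho,\,S_t=0)=t^{1-\alpha\rho-d/2+o(1)}. \tag{1.1}$$
They also treated levels $ct$ with $c>\mathbb Ez$ when $1<\alpha<d/2$. For $\rho>1\vee\frac d{2\alpha}$ the decay is stretched exponential [7].

Let $s_1=\frac{1+\alpha}{2\alpha}\vee1$, and $s_d=\frac1\alpha\vee1$ for $d\ge2$. By [8, Proposition 1.2], a.s. for large $t$,
$$P_0(A(t)\le t^{s_d-\epsilon})\le\exp(-t^{c(\epsilon)})$$
with some unspecified $c(\epsilon)>0$. The precise rate is posed there as an open problem.

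To my knowledge these are still the best quenched tail estimates. The later paper [6] proves scaling limits for planar line models, and [3] uses annealed upper bounds for random walk in scenery on general graphs. For limit laws at the typical scale see [10] (annealed) and [1] (quenched).

### 1.2 The upper tail

For $d\ge3$ set
$$g=\int_0^\infty p_t(0)\,dt,\qquad \Phi(x)=\frac1g\,\mathbb E\,e^{-x/(gz)},\qquad \rho_*=\frac1{\alpha\wedge2},$$
with $e^{-x/0}=0$. Under (T), $\Phi(x)=x^{-\alpha+o(1)}$. Under (RV),
$$\Phi(x)\sim\Gamma(1+\alpha)\,g^{\alpha-1}F(x).$$
Let $m=\mathbb Ez$ if $\alpha>1$, and $m=0$ otherwise.

Throughout, $Q_t$ denotes either the free law $P_0$ or the pinned law $P_0(\,\cdot\mid S_t=0)$, and $Q_t[\cdot]$ is its expectation. Put
$$U(t,x)=Q_t\big(A(t)-mt\ge x\big).$$
Let $q_s(y)=(4\pi s)^{-d/2}e^{-|y|^2/(4s)}$. Set $k(y)=\int_0^1q_s(y)\,ds$ in the free case and $k(y)=\int_0^1q_{s(1-s)}(y)\,ds$ in the pinned case.

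**Theorem 1.** Let $d\ge3$ and assume (T) with $\alpha<d$. Fix $0<\epsilon<\frac d{2\alpha}-\rho_*$ and a nondecreasing function $N\ge1$. Put
$$\mathcal X_t=\{x\ge t^{\rho_*+\epsilon}:\ t^{d/2}\Phi(x)\ge N(t)\},\qquad I=\int_1^\infty N(t)^{-2/(d-2)}\,\frac{dt}t .$$

**(a)** If $I<\infty$, then a.s.
$$\lim_{t\to\infty}\ \sup_{x\in\mathcal X_t}\left|\frac{U(t,x)}{t\Phi(x)}-1\right|=0 .$$

**(b)** If $I=\infty$ and (RV) holds, then a.s. $\limsup_{t\to\infty}\sup_{x\in\mathcal X_t}U(t,x)/(t\Phi(x))=\infty$.

**(c)** If $x_t\ge t^{\rho_*+\epsilon}$ and $t^{d/2}\Phi(x_t)\to\infty$, then $U(t,x_t)/(t\Phi(x_t))\to1$ in probability.

**(d)** If (RV) holds and $t^{d/2}F(x_t)\to\beta\in(0,\infty)$, then
$$t^{d/2-1}U(t,x_t)\longrightarrow\frac1g\sum_ik(y_i)\,e^{-1/(gu_i)}\quad\text{in law}.$$
Here $(y_i,u_i)$ is a Poisson process on $\mathbb R^d\times(0,\infty)$ with intensity $\beta\,dy\,\alpha u^{-\alpha-1}du$.

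**(e)** If (RV) holds with $\alpha<1$, the condition $x\ge t^{\rho_*+\epsilon}$ in (a) can be replaced by $t\Phi(x)\le\epsilon_t$, for any $\epsilon_t\to0$.

In particular, under exactly the hypotheses of (1.1), a.s.
$$P_0(A(t)\ge t^\rho)\sim t\Phi(t^\rho),\qquad P_0(A(t)\ge t^\rho,\,S_t=0)\sim(4\pi t)^{-d/2}\,t\Phi(t^\rho).$$
This uses $\Phi(t^\rho-mt)\sim\Phi(t^\rho)$, which follows from (2.6) and (2.7) below. At the level $ct$, the factor $\Phi(t^\rho)$ becomes $\Phi((c-m)t)$.

Deviations of order $t^\rho$ with $\rho<1$ are new even at the level of exponents, as is the case $d/2\le\alpha<d$. For Pareto tails, (a) and (b) show that the a.s. equivalence holds uniformly up to $x=t^{d/(2\alpha)}(\log t)^{-b}$ if and only if $b>\frac{d-2}{2\alpha}$.

Parts (a)–(d) rest on an approximation of $U$ by a sum of independent terms. Let $\ell_t(y)$ be the time spent at $y$ up to time $t$, and put
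$$w_t(y)=Q_t[\ell_t(y)],\qquad W(t,x)=\frac1g\sum_yw_t(y)\,e^{-x/(gz(y))}.$$
Since $\sum_yw_t(y)=t$, we have $\mathbb EW(t,x)=t\Phi(x)$.

**Theorem 2.** Let $d\ge3$ and assume (T). For all $\epsilon,K>0$ there is $\delta>0$ such that a.s., for all large $t$ and all $x\in[t^{\rho_*+\epsilon},t^K]$,
$$|U(t,x)-W(t,x)|\le t^{1-\delta}\Phi(x).$$

### 1.3 The lower tail

For $d\ge3$ put
$$\psi(\lambda)=\mathbb E\,\frac{\lambda z}{1+g\lambda z}.$$
Mountford and Mourrat [11] identified this effective killing rate for Lyapunov exponents, where the distance tends to infinity before $\lambda\to0$. We need a statement at fixed time that is uniform in $\lambda$.

**Theorem 3.** Let $d\ge3$, assume only that $\mathbb P(z>0)>0$, and let $\epsilon_t\to0$. Then a.s., uniformly over $\lambda>0$ with $\psi(\lambda)\le\epsilon_t(\log t)^{-2/(d-2)}$,
$$-\log E_0e^{-\lambda A(t)}=t\psi(\lambda)+o\big(1+t\psi(\lambda)\big).$$

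**Theorem 4.** Assume (T) with $\alpha<1$.

**(a)** For every $d\ge1$ and $1<\rho<s_d$, a.s.
$$P_0(A(t)\le t^\rho)=\exp\Big(-t^{\frac{s_d-\rho}{s_d-1}+o(1)}\Big).$$

**(b)** Let $d\ge3$ and assume (RV). Suppose $x_t\ge t^{1+\epsilon}$ for some $\epsilon>0$, and $tF(x_t)\to\infty$. Let $\lambda>0$ solve $\alpha t\psi(\lambda)=\lambda x_t$. Then a.s.
$$-\log P_0(A(t)\le x_t)\sim(1-\alpha)\,t\psi(\lambda).$$
If $F(r)\sim c\,r^{-\alpha}$, the right side is equivalent to
$$(1-\alpha)\,\alpha^{\frac\alpha{1-\alpha}}\Big(\frac{\pi\alpha}{\sin\pi\alpha}\,c\,g^{\alpha-1}\,t\,x_t^{-\alpha}\Big)^{\frac1{1-\alpha}}.$$

So the exponent asked for in [8] is $\epsilon/(s_d-1)$ for $0<\epsilon<s_d-1$. In all other cases $s_d-\epsilon\le1$, and (T) does not determine the answer: the probability is zero if $z\ge2$, and positive if $z$ has an atom at $0$. We do not identify the constant in dimensions one and two.

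### 1.4 Layered conductances

Consider the variable-speed walk $X$ on $\mathbb Z\times\mathbb Z^d$ whose conductance is $z(y)$ along the line $\mathbb Z\times\{y\}$ and $1$ on all other edges. Write $P^\omega_0$ for its law. Under (RV), the next theorem removes the $t^{o(1)}$ factors from [8, Theorem 1.3] for $d\ge3$, $\alpha<1$, and from the moderate deviation regime of [8, Theorem 1.6].

**Theorem 5.** Let $d\ge3$ and assume (RV). The following hold a.s.

**(a)** Let $\alpha<1$. Define $\lambda_t$ by $t\psi(\lambda_t)=1$, and let $f$ be the density with characteristic function $e^{-|u|^{2\alpha}}$. Then
$$\sup_{n\in\mathbb Z}\Big|(4\pi t)^{d/2}\lambda_t^{-1/2}P_0^\omega(X_t=n\mathbf e_1)-f\big(n\sqrt{\lambda_t}\big)\Big|\to0 .$$

**(b)** Let $\alpha<d/2$ and $\epsilon>0$. Uniformly for integers $n$ with $t^{\frac12(1\vee\frac1\alpha)+\epsilon}\le n\le t^{\frac d{4\alpha}-\epsilon}$,
$$P^\omega_0(X_t=n\mathbf e_1)\sim\alpha\,\Gamma(1+2\alpha)\,g^{\alpha-1}(4\pi t)^{-d/2}\,\frac{tF(n^2)}n .$$

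The truncation in Section 3 follows the classical one-big-jump method [12]. Passing from annealed to quenched bounds by Markov's inequality on dyadic scales is an idea used in [8].

## 2. Preliminaries

We assume $d\ge3$ except in Section 6.2. Constants $c,C$ may change from line to line. Write $\langle y\rangle=1+|y|$, let $H_y$ be the hitting time of $y$, and put $h_t(y)=P_0(H_y\le t)$.

**The free walk.** We use the local central limit theorem and the two-sided Gaussian bounds for $|y|\le t$ (see [5]). We also use the standard estimates, for $t\ge1$,
$$p_t(y)\le p_t(0)\asymp t^{-d/2},\qquad \sup_sp_s(y)\le C\langle y\rangle^{-d},$$
$$|p_t(y)-p_t(y')|\le C|y-y'|\,t^{-(d+1)/2},\qquad |\partial_tp_t(0)|\le Ct^{-d/2-1}.$$
The walk stays put for a unit time with probability $e^{-2d}$, so
$$P_0(S\text{ visits }y\text{ during }[a,b])\le C\int_a^{b+1}p_s(y)\,ds. \tag{2.1}$$
Consequently, for $t\ge1$,
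$$h_t(y)\le C\langle y\rangle^{2-d},\quad \sum_yh_t(y)\le Ct,\quad \sum_{|y|>R}h_t(y)\le\frac{Ct^2}{R^2},\quad \sum_y\frac{h_t(y)}{\langle y\rangle}\le C\sqrt t. \tag{2.2}$$
The third bound uses $E_0|S_s|^2=2ds$. The fourth follows from the first two by splitting at $|y|=\sqrt t$.

Under $P_y$, the total local time $\ell_\infty(y)$ is exponential with mean $g$. A visit to $y$ after time $\tau\ge1$ has probability at most $C\tau^{-1/2}$.

**The pinned walk.** Delete a time interval $(a,b)$ from the bridge, and reverse the final piece. With respect to two independent free walks $S,S'$, the two remaining pieces have density
$$\frac{p_{b-a}(S_a-S'_{t-b})}{p_t(0)}\le C\Big(\frac t{b-a}\Big)^{d/2}. \tag{B}$$
Applying this to each half of $[0,t]$ gives, for both choices of $Q_t$ and all $u\ge0$,
$$Q_t(\ell_t(y)>u)\le Ch_t(y)e^{-u/(2g)},\qquad w_t(y)\le Ch_t(y). \tag{2.3}$$

The function $w_t(y)$ equals $\int_0^tp_s(y)\,ds$ in the free case and $p_t(0)^{-1}\int_0^tp_s(y)p_{t-s}(y)\,ds$ in the pinned case. For each $R>1$,
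$$t^{d/2-1}w_t(y)-k(y/\sqrt t)\to0\quad\text{uniformly for }R^{-1}\le|y|/\sqrt t\le R. \tag{2.4}$$
Indeed, the local limit theorem applies on $[\theta t,(1-\theta)t]$, and the rest of the integral is at most $C\theta t|y|^{-d}$. Integrating only over $[|y|^2,2|y|^2]$ gives
$$w_t(y)\ge c|y|^{2-d}\qquad(1\le|y|\le\sqrt t/2). \tag{2.5}$$

**The scenery.** Under (T), for each fixed $c>0$,
$$\mathbb Ee^{-cx/z}=\int_0^\infty F(cx/u)\,e^{-u}du=x^{-\alpha+o(1)}. \tag{2.6}$$
By the mean value theorem, for $x/2\le x'\le2x$,
$$\big|e^{-x'/(gz)}-e^{-x/(gz)}\big|\le4\,\frac{|x-x'|}x\,e^{-x/(4gz)}. \tag{2.7}$$
We also have $\psi(\lambda)=g^{-1}\int_0^\infty F(u/(g\lambda))(1+u)^{-2}du$. Hence $\psi(\lambda)=\lambda^{\alpha+o(1)}$ as $\lambda\to0$ under (T) with $\alpha<1$.

Under (RV), Potter's bounds [2] justify dominated convergence in both integrals. This gives the asymptotics of $\Phi$ stated in Section 1.2 and, for $\alpha<1$,
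$$\psi(1/x)\sim g^{\alpha-1}\frac{\pi\alpha}{\sin\pi\alpha}F(x)\sim\Gamma(1-\alpha)\Phi(x). \tag{2.8}$$

**Freedman's inequality** [9]. Suppose a martingale has increments bounded by $b$ and total conditional variance at most $V$. Then it deviates from its starting value by more than $\theta$ with probability at most $2\exp(-\theta^2/(2V+2b\theta))$.

## 3. Proof of Theorem 2

**Lemma 6.** There is $\delta_0>0$ such that, for every large $T$, there is a function $b_T\ge0$ with $\sum_yb_T(y)\le CT^{1-\delta_0}$ and
$$\big|Q_t(\ell_t(y)>u)-g^{-1}w_t(y)e^{-u/g}\big|\le b_T(y)\,e^{-u/(4g)}$$
for all $t\in[T,2T]$, $y\in\mathbb Z^d$ and $u\ge0$.

*Proof.* Put $\gamma=1/(8d)$ and $\sigma=T^{1-\gamma}$. We first find a function $a_T$ such that, for all $t\in[T,2T]$ and $u\ge0$,
$$\big|Q_t(\ell_t(y)>u)-Q_t(H_y\le t)e^{-u/g}\big|\le a_T(y),\qquad\sum_ya_T(y)\le CT^{1-\gamma/d}. \tag{3.1}$$

*Free case.* By the strong Markov property, the event $\{H_y\le t-\sigma\}$ contributes at most $C\sigma^{-1/2}h_{2T}(y)$ to the difference. By (2.1), the event $\{t-\sigma<H_y\le t\}$ contributes at most $\min(C\sigma T^{-d/2},h_{2T}(y))$. Sum the latter bound by splitting at $|y|=T^{1/2+\gamma/(2d)}$. Then (2.2) gives (3.1).

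*Pinned case.* By (B), the event $\{t-\sigma<H_y\le t\}$ contributes at most $Ch_\sigma(y)$, whose sum is at most $C\sigma$. We claim that for $r\ge\sigma$,
$$\big|P_y(\ell_r(y)>u,\,S_r=0)-e^{-u/g}p_r(y)\big|\le C\sigma^{-d/2}\big(\sigma^{-1/4}+\langle y\rangle^{-1}\big). \tag{3.2}$$
Put $\tau=\sqrt\sigma$ and make three replacements.

1. Replace $\ell_r(y)$ by $\ell_\tau(y)$. By the Markov property at time $r/2$, a visit to $y$ in $[\tau,r/2]$ together with $S_r=0$ has probability at most $C\tau^{-1/2}r^{-d/2}$. By time reversal, a visit in $[r/2,r]$ together with $S_r=0$ has probability at most $Ch_r(y)r^{-d/2}$.
2. The probability is now $E_y[p_{r-\tau}(S_\tau);\,\ell_\tau(y)>u]$. Replace $p_{r-\tau}(S_\tau)$ by its mean $p_r(y)$. By the gradient bound, the error is at most $C\sqrt\tau\,r^{-(d+1)/2}$.
3. Replace $P_y(\ell_\tau(y)>u)$ by $e^{-u/g}$. The error is at most $C\tau^{-1/2}p_r(y)$.

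This proves (3.2). Apply it at time $H_y\le t-\sigma$, with $r=t-H_y$, and divide by $p_t(0)$. The resulting error is at most
$$CT^{1/16}h_{2T}(y)\big(\sigma^{-1/4}+\langle y\rangle^{-1}\big).$$
By (2.2) its sum is at most $CT^{1-\gamma}$. So (3.1) holds in both cases.

By (2.3), the difference in (3.1) is also at most $Ch_{2T}(y)e^{-u/(2g)}$. It is therefore at most the geometric mean $C\sqrt{a_T(y)h_{2T}(y)}\,e^{-u/(4g)}$. Integrating over $u$ gives
$$|w_t(y)-gQ_t(H_y\le t)|\le C\sqrt{a_T(y)h_{2T}(y)}.$$
Take $b_T=C\sqrt{a_Th_{2T}}$. Cauchy–Schwarz gives the lemma with $\delta_0=\gamma/(2d)$. ∎

*Proof of Theorem 2.* Let $T$ and $X$ be powers of two with $\frac12T^{\rho_*+\epsilon}\le X\le(2T)^K$. For each $T$ there are $O(\log T)$ such $X$.

Call a family of nonnegative functions $Y(T,X)$ of the scenery *negligible* if, for some $\delta>0$, we have $\mathbb EY\le T^{1-\delta}X^{-\alpha}$ for all large $T$ and all these $X$. By Markov's inequality and Borel–Cantelli, a.s. such a family satisfies $Y\le T^{1-\delta/2}X^{-\alpha}$ for all large $T$ and all $X$.

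For $x\in[X,2X]$ we have $\Phi(x)=X^{-\alpha}T^{o(1)}$. So it suffices to bound $|U-W|$ on $[T,2T]\times[X,2X]$ by a negligible family.

Put $\eta=\epsilon/4$, $L=XT^{-\eta}$ and $\zeta=XT^{-\eta/2}$. Call a site $y$ *high* if $z(y)>L$, and *low* otherwise. Note that $T\le L^{(\alpha\wedge2)-c}$ for some $c>0$ and large $T$.

**Low sites.** Let
$$B(s)=\sum_y\ell_s(y)\big(z(y)1_{\{z(y)\le L\}}-m\big),\qquad Y_1=P_0\Big(\sup_{s\le2T}|B(s)|>\zeta/2\Big).$$
Outside a set of paths of probability at most $CT\exp(-T^{\eta/4}/g)$, we have $\max_y\ell_{2T}(y)\le T^{\eta/4}$. Fix such a path and $s\le2T$. Then $B(s)$ is a sum of independent terms, each within $T^{\eta/4}L$ of its mean. By (T),
$$|\mathbb EB(s)|\le2TL^{1-\alpha+o(1)}\le L,\qquad \operatorname{Var}B(s)\le2T^{1+\eta/4}L^{2-(\alpha\wedge2)+o(1)}\le T^{\eta/4}L^2 .$$
Since $\zeta=T^{\eta/2}L$, Freedman's inequality gives $\mathbb P(|B(s)|>\zeta/4)\le2\exp(-cT^{\eta/4})$.

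Between consecutive integers, $B$ changes by at most $L+m$. A union bound over integer times gives $\mathbb EY_1\le CT\exp(-cT^{\eta/4})$, so $Y_1$ is negligible. By (B) applied to each half of $[0,t]$,
$$Q_t(|B(t)|>\zeta)\le CY_1 .$$

**Two high sites.** Let $M$ be the number of distinct high sites visited by time $t$. Let $\mathcal R$ be the union of the ranges of two independent free walks run up to time $2T$.

If the bridge visits $y$ and $y'$, choose one visiting time for each. One of the three open thirds of $[0,t]$ contains neither time. Hence (B) gives, for either $Q_t$,
$$Q_t[M(M-1)]\le CY_2,\qquad Y_2=\sum_{y\ne y'\text{ high}}P(y,y'\in\mathcal R).$$
We have $E|\mathcal R|^2\le CT^2$ and $TX^{-\alpha}\le CT^{-\alpha\epsilon}$. Therefore
$$\mathbb EY_2\le CT^2F(L)^2\le T^{1-\alpha\epsilon/2+o(1)}X^{-\alpha},$$
and $Y_2$ is negligible.

**One high site.** Let $Z(x')$ be the number of high sites $y$ with $z(y)\ell_t(y)>x'$. On the event $\{M\le1,\ |B(t)|\le\zeta\}$,
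$$Z(x+\zeta)\le1_{\{A(t)-mt\ge x\}}\le Z(x-2\zeta).$$
On its complement we use $Z\le M\le1+M(M-1)$. This gives
$$Q_t[Z(x+\zeta)]-C(Y_1+Y_2)\le U(t,x)\le Q_t[Z(x-2\zeta)]+C(Y_1+Y_2).$$
Now $Q_t[Z(x')]=\sum_{y\text{ high}}Q_t(\ell_t(y)>x'/z(y))$. For $|x'-x|\le2\zeta$, Lemma 6, (2.3) and (2.7) yield
$$\big|Q_t[Z(x')]-W(t,x)\big|\le C\sum_y\big(b_T(y)+T^{-\eta/2}h_{2T}(y)\big)e^{-X/(8gz(y))}+CTe^{-T^\eta/g}.$$
The last term accounts for the low sites in $W$. The right side does not depend on $(t,x)$, and it is negligible by (2.2) and (2.6). ∎

## 4. Proof of Theorem 1(a)–(d)

For large $t$, all levels in these statements are at most $t^{d/\alpha}$. By Theorem 2 we may therefore replace $U$ by $W$. Put $\xi_y(x)=g^{-1}e^{-x/(gz(y))}$. These variables are i.i.d., take values in $[0,1/g]$ and have mean $\Phi(x)$.

**Lemma 7.** Let $v$ be deterministic with $0\le v\le Ch_{2T}$. For $\theta>0$,
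$$\mathbb P\Big(\Big|\sum_yv(y)\big(\xi_y(x)-\Phi(x)\big)\Big|>\theta\,T\Phi(x)\Big)\le C_\theta\big(T^{d/2}\Phi(x)\big)^{-2/(d-2)} .$$

*Proof.* Write $\Phi=\Phi(x)$, $\mu=T\Phi$, $r=\mu^{-1/(d-2)}$ and $a=(T^{d/2}\Phi)^{-2/(d-2)}$. Then $a=r^2/T=r^d\Phi$.

By (2.2), the part of the sum with $\langle y\rangle\le r$ has $L^1$ norm at most $Cr^2\Phi=Ca\mu$. For the remaining part, (2.2) and $4(d-2)>d$ give
$$\Phi\sum_{\langle y\rangle>r}v(y)^4\le C\Phi\,r^{d-4(d-2)}=Ca\mu^4,$$
$$\Phi\sum_{\langle y\rangle>r}v(y)^2\le C\Phi\,r^{3-d}\sum_y\frac{h_{2T}(y)}{\langle y\rangle}\le C\Phi\,\mu\,r\sqrt T=C\sqrt a\,\mu^2 .$$
The second and fourth central moments of $\xi_y$ are at most $C\Phi$. So the remaining part has fourth moment at most $Ca\mu^4$. Apply Markov's inequality to each part. ∎

Taking $T=t$ and $v=w_t$ proves **(c)**.

**Proof of (a).** Fix $\theta\in(0,\frac12)$ and let $T$ be a power of two. Divide $[T,2T]$ into a fixed number of equal intervals $J$, and put $v_J^+=\sup_{t\in J}w_t$ and $v_J^-=\inf_{t\in J}w_t$. If the number of intervals is large enough, depending on $\theta$, then for all large $T$
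$$\sum_y\big(v_J^+(y)-v_J^-(y)\big)\le\theta T. \tag{4.1}$$
Indeed, by (2.2) and (2.3), sites with $|y|/\sqrt T\notin[R^{-1},R]$ contribute at most $CT/R^2$. For the other sites, use (2.4) and the uniform continuity of $(s,y)\mapsto s^{1-d/2}k(y/\sqrt s)$ on compact subsets of $[1,2]\times(\mathbb R^d\setminus\{0\})$.

The function $\Phi$ is continuous and decreases strictly to $0$. For large $j$ define $x_j$ by $\Phi(x_j)=(1+\theta)^{-j}$. Apply Lemma 7 to every $v_J^\pm$ and every $x_j$ with $T^{d/2}\Phi(x_j)\ge2^{-d}N(T)$.

The bounds form a geometric series in $j$, with total at most $C_\theta N(T)^{-2/(d-2)}$. This is summable over dyadic $T$ because $I<\infty$. So a.s. none of these deviations occurs for large $T$.

Let $t\in J$ and $x\in\mathcal X_t\cap[x_j,x_{j+1}]$. Both $x_j$ and $x_{j+1}$ are among the points just treated. By (4.1) and monotonicity in $x$,
$$(1-2\theta)\,t\Phi(x_{j+1})\le W(t,x)\le(1+2\theta)\,t\Phi(x_j).$$
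Let $\theta\to0$ along a sequence. ∎

**Proof of (b).** Put $T_i=2^i$ and $a_i=N(T_i)^{-2/(d-2)}\le1$, so that $\sum a_i=\infty$. Discard the indices with $a_i<i^{-2}$; the sum still diverges. For the remaining large $i$, define $x_i$ by $T_i^{d/2}\Phi(x_i)=N(T_i)$, and put $r_i=\sqrt{T_ia_i}$. Then
$$x_i=T_i^{d/(2\alpha)+o(1)}\in\mathcal X_{T_i},\qquad r_i\to\infty,\qquad r_i^d\Phi(x_i)=a_i,\qquad r_i^{2-d}=T_i\Phi(x_i).$$

Group the indices by the value of $j(i)=\lfloor\log_2r_i\rfloor$. Since $a_i=r_i^22^{-i}$, the sum of $a_i$ over a group is at most eight times its first term. Keep only the first index of each group; the sum still diverges.

Fix $\theta\in(0,\frac14)$. The annuli $\{\theta2^{j(i)}\le|y|<\theta2^{j(i)+1}\}$ are now disjoint. Under (RV) we have $F\asymp\Phi$, so the $i$-th annulus contains a site with $z(y)>x_i$ with probability at least $c_\theta a_i$. These events are independent, so a.s. infinitely many of them occur. For each such $i$, (2.5) gives
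$$W(T_i,x_i)\ge c(\theta r_i)^{2-d}=c\,\theta^{2-d}\,T_i\Phi(x_i),$$
with $c$ independent of $\theta$. Let $\theta\to0$. ∎

**Proof of (d).** By (RV) and independence, the point process $\{(y/\sqrt t,\,z(y)/x_t)\}_y$ converges on $\mathbb R^d\times(0,\infty]$ to the stated Poisson process.

Restrict the sum $t^{d/2-1}W(t,x_t)$ to sites with $R^{-1}\le|y|/\sqrt t\le R$ and $z(y)\ge x_t/R$. By (2.4), this restricted sum converges in law to the corresponding part of the Poisson sum. By (2.2) and (2.3), for large $t$ the omitted part has mean at most
$$CR^{-2}t^{d/2}\Phi(x_t)+e^{-R/(2g)}t^{d/2}\Phi(x_t/2)\le C'R^{-2}.$$
The full Poisson sum has finite mean, because $\int k=1$. Let $R\to\infty$. ∎

## 5. The Laplace transform

Write $\psi=\psi(\lambda)$ and $\chi(y)=1\wedge\lambda z(y)$, so that $\mathbb E\chi^2\le\mathbb E\chi\le(1+g)\psi$. Put
$$D(t,\lambda)=1-Q_t[e^{-\lambda A(t)}].$$

**Lemma 8.** For any law of the scenery, all large $t$ and all $\lambda>0$,
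$$|\mathbb ED(t,\lambda)-t\psi|\le Ct\psi\,(t^{-\delta_0}+t\psi),\qquad\operatorname{Var}D(t,\lambda)\le C\psi\sqrt t, \tag{5.1}$$
and
$$D(t',\lambda)\ge D(t,\lambda)-C(t'/t-1)\qquad(t\le t'\le2t). \tag{5.2}$$

*Proof.* Let $\beta_y=1-e^{-\lambda z(y)\ell_t(y)}$. Then
$$\beta_y\le\chi(y)\big(1_{\{H_y\le t\}}+\ell_t(y)\big), \tag{5.3}$$
and Bonferroni's inequalities give
$$0\le\sum_y\beta_y-\big(1-e^{-\lambda A(t)}\big)\le\sum_{y\ne y'}\beta_y\beta_{y'}.$$
By (B), the size of the range has second moment at most $Ct^2$ under $Q_t$. So by (5.3), the last sum has $\mathbb EQ_t$-expectation at most $C(t\psi)^2$. By Lemma 6,
$$Q_t[\beta_y]=\int_0^\infty\lambda z(y)e^{-\lambda z(y)u}\,Q_t(\ell_t(y)>u)\,du=w_t(y)\frac{\lambda z(y)}{1+g\lambda z(y)}+O\big(b_t(y)\chi(y)\big).$$
Summing over $y$ and taking expectations gives the estimate on the mean.

Setting $z(y)$ to zero changes $D$ by at most $Q_t[\beta_y]\le C\chi(y)h_t(y)$. The Efron–Stein inequality and (2.2) give $\operatorname{Var}D\le C\psi\sum_yh_t(y)^2\le C\psi\sqrt t$.

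In the free case $D$ increases with $t$, so (5.2) holds. In the pinned case, with $\Delta$ the generator of $S$,
$$p_t(0)\big(1-D(t,\lambda)\big)=e^{t(\Delta-\lambda z(\cdot))}(0,0).$$
This is nonincreasing in $t$ by the spectral theorem. Since $p_t(0)/p_{t'}(0)\le1+C(t'/t-1)$, (5.2) follows. ∎

### 5.1 Proof of Theorem 1(e)

We first show that a.s.
$$D(t,\lambda)\sim t\psi(\lambda)\quad\text{whenever }t\to\infty\text{ and }t^{-1/8}\le t\psi(\lambda)\to0. \tag{5.4}$$
Fix $\theta\in(0,1)$. Take $t_i=i^6$, and define $\lambda_j$ by $\psi(\lambda_j)=(1+\theta)^{-j}$. For each $i$ there are $O(\log i)$ indices $j$ with $\frac14t_i^{-1/8}\le t_i\psi(\lambda_j)\le4$. For these, (5.1) gives
$$\mathbb P\big(|D(t_i,\lambda_j)-\mathbb ED(t_i,\lambda_j)|>\theta t_i\psi(\lambda_j)\big)\le C_\theta t_i^{-3/8}.$$
These probabilities are summable. Interpolate in $\lambda$ by monotonicity and in $t$ by (5.2); the latter costs $O(t^{-1/6})=o(t\psi)$. Letting $\theta\to0$ proves (5.4).

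By (a), it remains to treat sequences with $t\to\infty$, $t\Phi(x)\to0$ and $x\le t^{1/\alpha+1/10}$. For each fixed $v>0$, (2.8) and (5.4) give
$$\int_0^\infty e^{-vu}\,\frac{U(t,ux)}{t\psi(1/x)}\,du=\frac{D(t,v/x)}{v\,t\psi(1/x)}\longrightarrow v^{\alpha-1}.$$
The limit is the Laplace transform of $u^{-\alpha}/\Gamma(1-\alpha)$. The continuity theorem and the monotonicity of $u\mapsto U(t,ux)$ give pointwise convergence of the densities. At $u=1$ this says
$$U(t,x)\sim t\psi(1/x)/\Gamma(1-\alpha)\sim t\Phi(x).\qquad∎$$

### 5.2 Proof of Theorem 3

Put $s=1/\psi$. For fixed $0\le a<b$ define
$$D_{a,b}(v)=1-E_v\exp\Big(-\lambda\int_{as}^{bs}z(S_u)\,du\Big).$$
By stationarity of the scenery and (5.1), as $\lambda\to0$,
$$\mathbb ED_{a,b}(v)=(b-a)+O\big((b-a)^2\big)+o(1),\qquad\operatorname{Var}D_{0,b}(0)\le C_bs^{-1/2}. \tag{5.5}$$

**Concentration for $a>0$.** Let $G(y)=\int_{as}^{bs+1}p_u(y-v)\,du$. Then $\max_yG(y)\le C_as^{1-d/2}$ and $\sum_yG(y)\le bs+1$. By (2.1) and the analogue of (5.3), setting $z(y)$ to zero changes $D_{a,b}(v)$ by at most $C\chi(y)G(y)$.

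Reveal the scenery one site at a time. The increment of the Doob martingale at $y$ is at most $CG(y)(\chi(y)+\mathbb E\chi)$ in absolute value. So the increments are at most $C_as^{1-d/2}$, and the total conditional variance is at most $C\psi\sum_yG(y)^2\le C_{a,b}s^{1-d/2}$. Freedman's inequality gives, for each $\theta'>0$,
$$\mathbb P\big(|D_{a,b}(v)-\mathbb ED_{a,b}(v)|>\theta'\big)\le2\exp\big(-c_{a,b,\theta'}\,s^{d/2-1}\big). \tag{5.6}$$

**Block estimates.** Fix a small $\theta>0$ and put $\eta=\theta^4$. Below, $C$ does not depend on $\theta$. Restrict $\lambda$ to the grid $\psi(\lambda_j)=(1+\theta)^{-j}$, and let $\Lambda=\{v:|v|\le\exp(c_\theta s^{d/2-1})\}$. If $c_\theta>0$ is small, then (5.5), (5.6) and Borel–Cantelli show that a.s., for all large $j$ and all $v\in\Lambda$,
$$|D_{\eta,\theta}(v)-\theta|\le C\theta^2,\qquad D_{\theta,\theta+\eta}(v)\le2\eta,\qquad D_{0,\eta}(0)\le2\eta. \tag{5.7}$$
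In the range of the theorem, $s^{d/2-1}/\log t\to\infty$. So $\Lambda$ contains the ball of radius $t^2$ for large $t$. Put $n=\lfloor t\psi/\theta\rfloor$.

**Upper bound.** The walk leaves that ball before time $t$ with probability at most $e^{-t}$. Since $D_{0,\theta}\ge D_{\eta,\theta}$, the Markov property at multiples of $\theta s$ gives
$$E_0e^{-\lambda A(t)}\le(1-\theta+C\theta^2)^n+e^{-t}.$$
The second term is negligible compared with the first, because $\psi\to0$.

**Lower bound.** Call $v$ *good* if $D_{0,\eta}(v)\le\theta^2$. The origin is good by (5.7). For $v\in\Lambda$,
$$P_v(S_{\theta s}\text{ is not good})\le\theta^{-2}E_v[D_{0,\eta}(S_{\theta s})]=\theta^{-2}D_{\theta,\theta+\eta}(v)\le2\theta^2 .$$
Also $D_{0,\theta}\le D_{0,\eta}+D_{\eta,\theta}$, and $P_v(|S_{\theta s}-v|>\theta s)\to0$. Hence for every good $v\in\Lambda$,
$$E_v\big[e^{-\lambda A(\theta s)};\ S_{\theta s}\text{ good},\ |S_{\theta s}-v|\le\theta s\big]\ge1-\theta-C\theta^2 .$$
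Iterate this $n+1$ times. All starting points have norm at most $n\theta s\le t$, so they lie in $\Lambda$. Therefore
$$E_0e^{-\lambda A(t)}\ge(1-\theta-C\theta^2)^{n+1}.$$

The two bounds give $|\log E_0e^{-\lambda A(t)}+t\psi|\le C\theta(1+t\psi)$ on the grid. Monotonicity in $\lambda$ extends this to the whole range. Let $\theta\to0$ along a sequence. ∎

## 6. Proof of Theorem 4

### 6.1 Dimensions $d\ge3$

**(a)** Take $\lambda=t^{-\beta}$ with $\beta$ close to $\beta_0=\frac{\rho-1}{1-\alpha}\in(0,\frac1\alpha)$. By Theorem 3, $E_0e^{-\lambda A(t)}=\exp(-t^{1-\alpha\beta+o(1)})$. Moreover,
$$E_0e^{-\lambda A(t)}-e^{-\lambda t^\rho}\le P_0(A(t)\le t^\rho)\le e^{\lambda t^\rho}E_0e^{-\lambda A(t)} .$$
The inequality $\rho-\beta<1-\alpha\beta$ holds exactly when $\beta>\beta_0$. Use the upper bound with $\beta\downarrow\beta_0$ and the lower bound with $\beta\uparrow\beta_0$. The exponent is $1-\alpha\beta_0=\frac{s_d-\rho}{s_d-1}$.

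**(b)** The function $\psi(\lambda)/\lambda$ decreases continuously from $\infty$ to $0$, so $\lambda$ is well defined. Since $\psi\le1/g$, we have $\lambda\le Ct^{-\epsilon}$. Hence Theorem 3 applies to every fixed multiple of $\lambda$.

Put $v=t\psi(\lambda)=\lambda x_t/\alpha$. Then $v\to\infty$. Indeed, if $\lambda x_t\le K$ along a subsequence, then
$$\frac{x_t}{\alpha t}=\frac{\psi(\lambda)}\lambda\ge\frac{x_t}K\,\psi(K/x_t)\ge c\,x_tF(x_t),$$
which contradicts $tF(x_t)\to\infty$.

Let $Y=\lambda A(t)/v$, so that $\{A(t)\le x_t\}=\{Y\le\alpha\}$. By Theorem 3 and (2.8),
$$v^{-1}\log E_0e^{-uvY}\to-u^\alpha\qquad(u>0). \tag{6.1}$$
Chebyshev's inequality with $u=1$ gives $P_0(Y\le\alpha)\le e^{-(1-\alpha+o(1))v}$.

For the lower bound, fix $u>1$ and tilt $P_0$ by $e^{-uvY}$. The limit in (6.1) is differentiable at $u$, so Chernoff's bound shows that $Y\to\alpha u^{\alpha-1}<\alpha$ in probability under the tilted law. Undoing the tilt gives
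$$P_0(Y\le\alpha)\ge\exp\big(-v(u^\alpha-\alpha u^\alpha+o(1))\big).$$
Let $u\downarrow1$. The explicit formula follows by inserting (2.8) into the equation for $\lambda$. ∎

### 6.2 Dimensions $d=1,2$

Here $2s_d=d/\alpha+2-d$. Put $\beta_0=\frac{\rho-1}{2(s_d-1)}\in(0,\frac12)$, so that the claimed exponent is $1-2\beta_0$. Let $R=\lfloor t^\beta\rfloor$ with $\beta\in(0,\frac12)$.

**Lower bound.** Take $\beta<\beta_0$. By the invariance principle there is $c_0>0$ with the following property. From any $|v|\le R$, with probability at least $2c_0$, the walk stays in $\{|y|\le2R\}$ up to time $R^2$ and ends in $\{|y|\le R\}$.

The expectation of $A(R^2)$ restricted to this event is at most
$$M_R=\sum_{|y|\le2R}z(y)\int_0^{R^2}p_u(0)\,du .$$
The integral is $R^{2-d+o(1)}$. Since $\mathbb Ez^p<\infty$ for all $p<\alpha$, the Marcinkiewicz–Zygmund law gives $M_R\le R^{2s_d+o(1)}$ a.s.

By Markov's inequality, with probability at least $c_0$ the event above occurs and also $A(R^2)\le M_R/c_0$. Iterate this $\lceil t/R^2\rceil$ times. With probability at least $c_0^{\lceil t/R^2\rceil}$,
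$$A(t)\le tR^{2s_d-2+o(1)}\le t^\rho .$$
Let $\beta\uparrow\beta_0$.

**Upper bound.** We use Neumann bracketing. Take $\beta>\beta_0$ and choose $\gamma>0$ with $\rho-1<\beta(2(s_d-1)-\gamma)$. Put $L=R^{d/\alpha-\gamma}$, so that $t^\rho/L=o(t/R^d)$.

Tile $\mathbb Z^d$ by cubes of side $R$. A given cube contains no site with $z(y)>L$ with probability at most $\exp(-R^{\alpha\gamma+o(1)})$. By Borel–Cantelli in $R$, a.s. for large $t$ every cube $\Box$ meeting the ball $\{|y|\le t^2\}$ contains such a site $y_\Box$.

The effective resistance within a cube between any two of its points is at most $\kappa$, where $\kappa=R$ for $d=1$ and $\kappa=C\log R$ for $d=2$ (see [4]). This means that
$$(\varphi(v)-\varphi(y_\Box))^2\le\kappa\,\mathcal E_\Box(\varphi)\qquad(v\in\Box)$$
for every function $\varphi$, where $\mathcal E_\Box(\varphi)$ is the sum of its squared differences over the edges of $\Box$. With $\lambda=1/(\kappa L)$ we obtain
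$$\sum_{v\in\Box}\varphi(v)^2\le2R^d\kappa\Big(\mathcal E_\Box(\varphi)+\lambda\sum_{y\in\Box}z(y)\varphi(y)^2\Big).$$
Summing over cubes shows that the lowest Dirichlet eigenvalue of $-\Delta+\lambda z(\cdot)$ in the ball is at least $1/(2R^d\kappa)$.

The walk leaves the ball before time $t$ with probability at most $e^{-t}$. Chebyshev's inequality, the Feynman–Kac formula and Cauchy–Schwarz now give
$$P_0(A(t)\le t^\rho)\le e^{-t}+Ct^d\exp\Big(\frac{t^\rho}{\kappa L}-\frac t{2R^d\kappa}\Big)=\exp\big(-t^{1-2\beta+o(1)}\big).$$
Let $\beta\downarrow\beta_0$. ∎

## 7. Proof of Theorem 5

As in [8], $X_t=(S^1_{A(t)},S_t)$, where $S^1$ is an independent one-dimensional walk with kernel $p^1$. From now on $Q_t$ is the pinned law. Then
$$P^\omega_0(X_t=n\mathbf e_1)=p_t(0)\,Q_t\big[p^1_{A(t)}(n)\big],\qquad p_t(0)\sim(4\pi t)^{-d/2}. \tag{7.1}$$

**(a)** We first show that a.s., locally uniformly in $u>0$,
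$$Q_t[e^{-u\lambda_tA(t)}]\to e^{-u^\alpha}. \tag{7.2}$$
Fix $u>0$ and $c\in(\frac12,1)$. Let $\Pi(r)=\mathbb Ee^{-u\lambda_tA(r)}$, which is a function of the path. Its square is the same quantity for the sum of two independent sceneries, whose tail is equivalent to $2F$. Theorem 3, (2.8) and bounded convergence give
$$E_0\Pi(ct)\to e^{-cu^\alpha},\qquad E_0[\Pi(ct)^2]\to e^{-2cu^\alpha}.$$
So $\Pi(ct)\to e^{-cu^\alpha}$ in probability under $P_0$, and by (B) also under $Q_t$. Applying (B) to the final piece of the path gives
$$0\le Q_t[\Pi(ct)-\Pi(t)]\le C\,\mathbb EE_0\big[1-e^{-u\lambda_tA((1-c)t)}\big]\le C(1-c)u^\alpha+o(1),$$
with $C$ independent of $c$. Letting $c\uparrow1$ shows that the mean of the left side of (7.2) converges to $e^{-u^\alpha}$.

By (5.1), its variance is $O(t^{-1/2})$. So (7.2) holds a.s. along $t_i=i^6$ for all rational $u$. Monotonicity in $u$, (5.2) and $\lambda_{t_{i+1}}/\lambda_{t_i}\to1$ give (7.2) in full.

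By Fourier inversion,
$$\lambda_t^{-1/2}Q_t[p^1_{A(t)}(n)]=\frac1{2\pi}\int_{|u|\le\pi/\sqrt{\lambda_t}}e^{iun\sqrt{\lambda_t}}\;Q_t\Big[e^{-2(1-\cos(u\sqrt{\lambda_t}))A(t)}\Big]\,du .$$
By (7.2), the expectation on the right tends to $e^{-|u|^{2\alpha}}$. By (B), Theorem 3 and monotonicity in $\lambda$, a.s. for large $t$ and all $\lambda>0$,
$$Q_t[e^{-\lambda A(t)}]\le CE_0e^{-\lambda A(t/2)}\le Ce^{-t\psi(\lambda)/4}+Ce^{-\sqrt t/4}.$$
Potter's bounds then show that the expectation is at most $Ce^{-c|u|^\alpha}+Ce^{-\sqrt t/4}$ on the domain of integration. That domain has polynomial length, so the convergence holds in $L^1(du)$. This proves (a), uniformly in $n$.

**(b)** Let $\nu$ be the law of $A(t)/n^2$ under $Q_t$, divided by $t\Phi(n^2)$. By Theorem 1(a) and (RV),
$$\nu[u,\infty)\sim\Phi(un^2)/\Phi(n^2)$$
uniformly in $n$ and in $u\in[t^{-\epsilon},t^\epsilon]$. Hence, on each $[\theta,\infty)$ with $\theta>0$, the measure $\nu$ converges weakly to $\alpha u^{-\alpha-1}du$. By Potter's bounds, $\nu[u,\infty)\le Cu^{-2\alpha}$ for $t^{-\epsilon}\le u\le1$.

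The local limit theorem gives $np^1_{un^2}(n)\to(4\pi u)^{-1/2}e^{-1/(4u)}$ uniformly in $u\ge\theta$. For $u\le1$, the Gaussian and Chernoff bounds give
$$np^1_{un^2}(n)\le Ce^{-c/u}+Cne^{-cn}.$$
The total mass of $\nu$ is polynomial in $t$, so the range $u<t^{-\epsilon}$ contributes $o(1)$ to $\int np^1_{un^2}(n)\,\nu(du)$. Splitting into dyadic intervals shows that $[t^{-\epsilon},\theta]$ contributes at most $C\theta+o(1)$. Therefore
$$\frac{n\,Q_t[p^1_{A(t)}(n)]}{t\Phi(n^2)}\to\int_0^\infty\frac{e^{-1/(4u)}}{\sqrt{4\pi u}}\,\alpha u^{-\alpha-1}du=\frac{\alpha\,\Gamma(1+2\alpha)}{\Gamma(1+\alpha)}.$$
Insert this into (7.1) and use $\Phi\sim\Gamma(1+\alpha)g^{\alpha-1}F$. ∎
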